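\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[DIV=11]{typearea}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\T}{\mathbb T}
\newcommand{\SA}{\widehat{A}}
\newcommand{\SI}{\widehat{I}}
\newcommand{\SJ}{\widehat{J}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Uniqueness for topologically free $C^*$-correspondences]{A short proof of the uniqueness theorem for topologically free $C^*$-correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Topological freeness; $C^*$-correspondence; Cuntz--Pimsner algebra; dual graph}

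\begin{document}

\begin{abstract}
Carlsen, Kwa\'sniewski and Ortega proved that, when $X(J)$ is liminal, the uniqueness property of a relative Cuntz--Pimsner algebra $\OO(J,X)$ is equivalent both to $J$-acyclicity of $X$ and to topological freeness of the graph dual to $X$. We give a short proof of this theorem, in which the edges of the graph are isometries that can be composed along paths.

The proof shows that topological freeness implies uniqueness for every $C^*$-correspondence, with no Type I assumption. This contains both general uniqueness criteria of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

Uniqueness theorems say that a $C^*$-algebra given by generators and relations does not depend on how the generators are represented, provided the underlying dynamics has few periodic points. For crossed products the relevant hypothesis is \emph{topological freeness}, see \cite{AS}. For Cuntz--Krieger algebras \cite{CK} and graph algebras it is the absence of cycles without entrances. Katsura's theorem for topological graphs \cite{Ka1} covers both graphs and homeomorphisms, and Hilbert bimodules were treated in \cite{Kw}, \cite{KM}.

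The natural setting for such results is that of the relative Cuntz--Pimsner algebras $\OO(J,X)$ of \cite{Pim}, \cite{MS1}. Here Carlsen, Kwa\'sniewski and Ortega \cite{CKO} introduced a graph dual to the $C^*$-correspondence $X$. When the ideal $X(J)=\langle X,JX\rangle$ is liminal, they characterised uniqueness by topological freeness of this graph, and also by an acyclicity condition originating in \cite{COP}. Later work includes a uniqueness theorem which assumes a supply of non-returning vectors \cite{ET}, and simplicity criteria based on a crossed product decomposition \cite{MuSu}. We know of no proof of the characterisation other than the original one. Our purpose is to give a short proof, in the following form.

\begin{thm}\label{thm:main}
Let $X$ be a $C^*$-correspondence over $A$, and let $J$ be an ideal contained in Katsura's ideal $J_X$. Consider the statements:
\begin{enumerate}
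\item each injective representation $\psi$ of $X$ with ideal of covariance $J$ induces an isomorphism $\OO(J,X)\to C^*(\psi)$;
\item $X$ is $J$-acyclic: no non-zero positively invariant ideal $I\subseteq J$ satisfies $(IX)^{\otimes n}\cong I$ for some $n\geq 1$;
\item the graph dual to $X$ is topologically free on $\SJ$.
\end{enumerate}
Then \textup{(3)}$\Rightarrow$\textup{(1)}$\Rightarrow$\textup{(2)}. If $X(J)$ is liminal, all three are equivalent.
\end{thm}

The equivalence and the implication (1)$\Rightarrow$(2) are \cite[Theorems 1.1 and 8.3]{CKO}. The implication (3)$\Rightarrow$(1) for arbitrary $X$ appears to be new. It contains both parts of \cite[Theorem 7.3]{CKO}, and shows that neither the Type I hypothesis nor the strong form of topological freeness used there is needed.

The simplification has three sources. Firstly, we pass from the kernel of $\OO(J,X)\to C^*(\psi)$ to the gauge-invariant ideal it generates. An extension of states then places the whole problem inside a positively invariant ideal of $J$. This replaces the study of the spectra of the core subalgebras, the calculus of multivalued maps and the case distinctions in \cite[Sections 4 and 7]{CKO}. Secondly, we take orthonormal bases of intertwiners as edges, and work with periods of paths rather than with non-returning paths. Schur's lemma then does the job of the projections in $\K(X)''$ in \cite[Section 5]{CKO}, and no comparison between notions of freeness is required. Thirdly, we prove the two remaining implications by writing down a central unitary and a generator of a bimodule. This avoids Takai duality, Morita equivalence of correspondences and line bundles. Apart from textbook facts, we use only the gauge-invariant uniqueness theorem, on which \cite{CKO} also relies.

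Several of our tools are borrowed. Compression to an irreducible subspace is the method of \cite{AS}, \cite{Kw}, \cite{CKO}. The use of words that do not overlap with their shifts goes back at least to \cite{CK}, and compression by an element of $X^{\otimes N}$ occurs in \cite{Ka1}, \cite{CKO}, \cite{ET}. Lemma~\ref{lem:path} is our counterpart of \cite[Lemma 5.5(iv)]{CKO}. Spaces of intertwiners underlie the duality of Muhly and Solel \cite{MS2}, and orthonormal bases serve as edges of discrete graphs in \cite{KPQ}. The product of unitaries in Proposition~\ref{prop:acyclic} is a familiar device for crossed products by $\mathbb Z$, cf.\ \cite{OP}. Lemma~\ref{lem:local} is a version of the local innerness of automorphisms that fix the spectrum, cf.\ \cite{PR}, \cite{KM}.

Section~\ref{sec:prelim} lists the results we quote, and Section~\ref{sec:graph} sets up the dual graph. We prove (3)$\Rightarrow$(1) in Section~\ref{sec:uniqueness} and the other two implications in Section~\ref{sec:necessity}. In Section~\ref{sec:applications} we recover the general criteria of \cite{CKO}.

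\section{Preliminaries}\label{sec:prelim}

Ideals are closed and two-sided. A product of sets always means the closed linear span of the products of their elements.

\subsection{Irreducible representations}

We choose one representation $\pi$, on a Hilbert space $H_\pi$, from each class in the spectrum $\SA$. Ideals $I$ of $A$ correspond bijectively to the open sets $\SI=\{\pi\in\SA:\pi(I)\neq0\}$. A $C^*$-algebra is \emph{liminal} if it acts by compact operators in each irreducible representation; this property passes to ideals. We use the following standard facts.
\begin{itemize}
\item[(F1)] An irreducible representation of a $C^*$-subalgebra is contained in the restriction of an irreducible representation of the whole algebra \cite[2.10.2]{Dix}.
\item[(F2)] For $a\in A$, the function $\pi\mapsto\|\pi(a)\|$ on $\SA$ is lower semicontinuous and has supremum $\|a\|$ \cite[\S3.3]{Dix}.
\item[(F3)] A non-degenerate representation by compact operators is a direct sum of irreducible ones \cite[5.4.13]{Dix}.
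\item[(F4)] A non-zero liminal $C^*$-algebra contains a non-zero positive element of rank at most one in each irreducible representation. Its spectrum has a non-empty open subset which is locally compact and Hausdorff \cite[\S4.4]{Dix}.
\item[(F5)] For a Hilbert $A$-module $X$, each irreducible representation of $\K(X)$ is equivalent to the one on $X\otimes_\rho H_\rho$ for some $\rho\in\SA$ \cite[Corollary 3.33]{RW}.
\end{itemize}

\subsection{Relative Cuntz--Pimsner algebras}

Throughout, $X$ is a $C^*$-correspondence over $A$ with left action $\phi:A\to\LL(X)$, and $J$ is an ideal in $J_X=\phi^{-1}(\K(X))\cap(\ker\phi)^\perp$. Thus $\phi$ embeds $J$ in $\K(X)$.

A representation $\psi=(\psi_0,\psi_1)$ of $X$ gives a homomorphism $\psi^{(1)}$ on $\K(X)$ with $\psi^{(1)}(\Theta_{x,y})=\psi_1(x)\psi_1(y)^*$. Its \emph{ideal of covariance} $I_\psi$ consists of those $a\in\phi^{-1}(\K(X))$ for which $\psi_0(a)=\psi^{(1)}(\phi(a))$. We call $\psi$ \emph{injective} if $\psi_0$ is. In that case $\psi_0(a)=\psi^{(1)}(k)$ forces $\phi(a)=k$, as one sees by multiplying by $\psi_1(X)$, and so
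\[
I_\psi=\{a\in A:\psi_0(a)\in\psi^{(1)}(\K(X))\}.
\]
The algebra $B:=\OO(J,X)$ is generated by the universal representation with $J\subseteq I_\psi$. It carries the gauge action $\gamma$ of $\T$, where $\gamma_z$ fixes the image of $A$ and multiplies that of $X$ by $z$. We say that $(X,J)$ has the \emph{uniqueness property} if statement (1) of Theorem~\ref{thm:main} holds.

\begin{thm}[Gauge-invariant uniqueness, \cite{Ka2}, \cite{Kak}]\label{thm:giut}
A representation $\psi$ with $J\subseteq I_\psi$ induces an isomorphism $B\to C^*(\psi)$ if and only if $\psi$ is injective, $I_\psi=J$, and $\gamma$ descends to $C^*(\psi)$.
\end{thm}

In particular, we may regard $A$ and $X$ as subsets of $B$. Then $\langle x,y\rangle=x^*y$, $\K(X)=XX^*$, $X^{\otimes k}=X^k$ (with $X^0=A$), and $A\cap XX^*=J$. The spaces $X^iX^{*j}$, $i,j\geq0$, span a dense subspace of $B$. The contraction $\Phi=\int_\T\gamma_z\,dz$ is the identity on those with $i=j$ and kills the others.

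For an ideal $I$ of $A$ put $X(I)=X^*IX$. If $I\subseteq J$, then
\begin{equation}\label{eq:compact}
I=I^3\subseteq (IX)(IX)^*.
\end{equation}
The ideal $I$ is \emph{positively invariant} if $X(I)\subseteq I$. Then $IX=IXI$ is a $C^*$-correspondence over $I$, and $(IX)^{\otimes k}=(IX)^k=IX^k$ for $k\geq1$. The isomorphism in Theorem~\ref{thm:main}(2) is one of $C^*$-correspondences, that is, a bijective bimodule map preserving inner products.

\section{The graph dual to a $C^*$-correspondence}\label{sec:graph}

Let $\pi,\rho\in\SA$. If $S,T:H_\pi\to X\otimes_\rho H_\rho$ intertwine the actions of $A$, then $S^*T$ is a scalar by Schur's lemma. With this inner product the intertwiners form a Hilbert space, whose dimension is the multiplicity of $\pi$ in $X\otimes_\rho H_\rho$. We fix an orthonormal basis in each of these spaces.

\begin{defn}
The \emph{graph dual to $X$} has vertex set $\SA$. Its edges $e$ with source $s(e)=\rho$ and range $r(e)=\pi$ are the elements of the above basis.
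\end{defn}

So an edge is an isometric intertwiner $e:H_{r(e)}\to X\otimes H_{s(e)}$, and $e^*f=0$ for distinct edges $e,f$ with the same source.

A \emph{path} of length $l$ is a word $e_1\cdots e_l$ with $s(e_j)=r(e_{j+1})$ for $j<l$. It \emph{ends} at $r(e_1)$, and it has \emph{period} $k$ if $e_j=e_{j+k}$ for $1\leq j\leq l-k$. It is a \emph{cycle} if $s(e_l)=r(e_1)$, and then its \emph{base points} are the vertices $r(e_j)$. An \emph{entrance} to the cycle is an edge $f$ such that $r(f)=r(e_j)$ and $f\neq e_j$ for some $j$.

\begin{defn}[{cf.\ \cite[Definition 3.2]{CKO}}]\label{def:free}
Let $P_n$ be the set of base points of those cycles of length $n$ which have no entrances and have all their base points in $\SJ$. The dual graph is \emph{topologically free on $\SJ$} if each $P_n$, $n\geq1$, has empty interior.
\end{defn}

When $X(J)$ is liminal, it is equivalent to require that $\bigcup_nP_n$ has empty interior, which is the wording of \cite[Theorem 1.1]{CKO}. We check this in Remark~\ref{rem:baire}.

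\begin{lem}\label{lem:edges}
Let $I$ be an ideal in $J$.
\begin{itemize}
\item[(i)] Each edge with range in $\SI$ has its source in $\widehat{X(I)}$.
\item[(ii)] Each $\pi\in\SI$ is the range of an edge.
\item[(iii)] If $X(I)$ is liminal and $\rho\in\SA$, then $IX\otimes_\rho H_\rho$ is the direct sum of the images of the edges from $\rho$ to $\SI$. Consequently $s(r^{-1}(\SI))=\widehat{X(I)}$.
\end{itemize}
\end{lem}

\begin{proof}
The operators $C_y:H_\rho\to X\otimes_\rho H_\rho$, $\xi\mapsto y\otimes\xi$, satisfy $C_y^*C_{y'}=\rho(y^*y')$. Hence $IX\otimes_\rho H_\rho\neq0$ if and only if $\rho\in\widehat{X(I)}$. This space contains the image of each edge from $\rho$ to $\SI$, which gives (i).

Apply (F1) and (F5) to $I\subseteq\K(X)$. We get $\rho\in\SA$ and an isometry $H_\pi\to X\otimes_\rho H_\rho$ intertwining the actions of $I$. It intertwines the actions of $A$ because $H_\pi=\pi(I)H_\pi$. This gives (ii).

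If $X(I)$ is liminal, then $C_y^*C_y$, and so $C_y$, is compact for $y\in IX$. Since $y'y^*$ acts on $X\otimes_\rho H_\rho$ as $C_{y'}C_y^*$, it follows from \eqref{eq:compact} that $I$ acts by compact operators. Now (F3) gives (iii).
\end{proof}

\begin{rem}
In \cite[Definitions 5.1 and 7.1]{CKO} it is assumed that $X(J)$ is of Type I, and the graph is defined, by the same multiplicities, only on the spectrum of $J+X(J)$. By Lemma~\ref{lem:edges}(i) that subgraph contains every edge with range in $\SJ$. So it has the same sets $P_n$, and the two notions of topological freeness agree.
\end{rem}

\section{The uniqueness theorem}\label{sec:uniqueness}

In this section we prove the implication (3)$\Rightarrow$(1) of Theorem~\ref{thm:main}.

\begin{thm}[Uniqueness theorem]\label{thm:uniqueness}
If the graph dual to $X$ is topologically free on $\SJ$, then $(X,J)$ has the uniqueness property.
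\end{thm}

Two lemmas precede the proof. Fix an injective representation $\psi$ with $I_\psi=J$, and let $q:B\to C^*(\psi)$ be the induced surjection.

\begin{lem}\label{lem:reduction}
If $\ker q\neq0$, then there are a positively invariant ideal $I\subseteq J$, an integer $N\geq1$ and an element
\[
d=a+\sum_{k=1}^N(x_k+y_k^*),\qquad a\in I,\quad x_k,y_k\in X^k,
\]
such that $\|q(d)\|<\|a\|$.
\end{lem}

\begin{proof}
Let $G$ be the closed span of the ideals $\gamma_z(\ker q)$, $z\in\T$. It is a non-zero gauge-invariant ideal of $B$. We claim that
\begin{equation}\label{eq:covariance}
A\cap(G+XX^*)=J.
\end{equation}
As $I_\psi=J$, we have $q(A+XX^*)/q(XX^*)\cong A/J$. Hence any state of $A$ vanishing on $J$ extends, by way of $C^*(\psi)$, to a state $\omega$ of $B$ vanishing on $\ker q$ and on $XX^*$. By the Cauchy--Schwarz inequality $\omega$ vanishes on $XB$ and $BX^*$, and so on $X^iX^{*j}$ unless $i=j=0$. Thus $\omega$ is gauge invariant, and therefore vanishes on $G+XX^*$. This proves the inclusion $\subseteq$ in \eqref{eq:covariance}. The other one holds because $J\subseteq XX^*$.

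Put $I=A\cap G$. This ideal is positively invariant, and $I\subseteq J$ by \eqref{eq:covariance}. If $I$ were zero, then \eqref{eq:covariance} and Theorem~\ref{thm:giut}, applied to the representation of $X$ in $B/G$, would give $G=0$. So there is a positive $a_0\in I$ of norm one.

Since $\Phi\circ\gamma_z=\Phi$, the element $a_0=\Phi(a_0)$ lies in the closure of $\Phi(\ker q)$. Choose $b\in\ker q$ with $\|a_0-\Phi(b)\|<1/3$, and $b'$ in the algebraic span of the spaces $X^iX^{*j}$ with $\|b-b'\|<1/3$. Put $c=a_0+b'-\Phi(b')$. Then $\|q(c)\|\leq\|c-b\|<1$, and for some $N\geq1$
\[
c-a_0\in\sum_{i,j\leq N,\ i\neq j}X^iX^{*j}.
\]

For positive $g\in I$ and $x$ in the unit ball of $X$, the elements $x^*gx$ are positive and lie in $I$. The supremum of their norms is $\|\phi(g)\|=\|g\|$. Using this $N$ times, we find $x\in X^N$ with $\|x\|\leq1$ such that $a:=x^*a_0x\in I$ has norm greater than $\|q(c)\|$. Finally, $x^*X^iX^{*j}x\subseteq X^{i-j}$ for $j<i\leq N$, and the case $i<j$ follows by taking adjoints. So $d=x^*cx$ is as required.
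\end{proof}

\begin{lem}\label{lem:path}
Let $e_1\cdots e_l$ be a path ending at $\pi$. There are a representation of $C^*(\psi)$ on a Hilbert space $H$ and an isometry $T:H_\pi\to H$ intertwining the actions of $A$, such that $T^*q(X^k)T=0$ whenever $1\leq k<l$ and $k$ is not a period of the path.
\end{lem}

\begin{proof}
As $q$ is injective on $A$, (F1) provides a representation of $C^*(\psi)$ on some $H$ and an isometric intertwiner $T_l:H_{s(e_l)}\to H$. Let $m:X\otimes_AH\to H$ be the isometric intertwiner $x\otimes\xi\mapsto q(x)\xi$. Define isometric intertwiners
\[
T_{j-1}=m(1\otimes T_j)e_j:H_{r(e_j)}\to H,\qquad j=l,\dots,1,
\]
and put $T=T_0$. For $1\leq i,j\leq l$ we have
\[
T_{i-1}^*T_{j-1}=e_i^*(1\otimes T_i^*T_j)e_j.
\]
Suppose that this operator is non-zero. Then $T_i^*T_j\neq0$, so by Schur's lemma $s(e_i)=s(e_j)$ and $T_i^*T_j$ is a scalar. Hence $e_i^*e_j\neq0$, that is, $e_i=e_j$. By induction, $T_0^*T_k\neq0$ implies that $k$ is a period.

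So if $k$ is not a period, the images $M_0$ and $M_k$ of $T_0$ and $T_k$ are orthogonal. They are $A$-invariant and $X^{*k}X^k\subseteq A$, so $q(X^k)M_0\perp q(X^k)M_k$. But $M_0\subseteq q(X^k)M_k$ by construction. Thus $q(X^k)M_0\perp M_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniqueness}]
Suppose that $\ker q\neq0$. Take $I$, $N$, $a$, $d$ from Lemma~\ref{lem:reduction} and put $n=N!$. By (F2),
\[
V=\{\pi\in\SA:\|\pi(a)\|>\|q(d)\|\}
\]
is a non-empty open subset of $\SI$. We show that $V\subseteq P_n$, which contradicts topological freeness.

Let $\pi\in V$. Every path of length $2n$ ending at $\pi$ has a period $k\in\{1,\dots,N\}$. Otherwise Lemma~\ref{lem:path} would give $T^*q(d)T=\pi(a)$, and so $\|\pi(a)\|\leq\|q(d)\|$. Since $k$ divides $n$, we conclude that
\begin{equation}\label{eq:halves}
\text{the two halves of any path of length $2n$ ending at $\pi$ are equal.}
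\end{equation}

By Lemma~\ref{lem:edges}(i),(ii) and positive invariance, a path ending at $\pi$ has all its vertices in $\SI\subseteq\SJ$ and can be prolonged indefinitely to the right. Choose a path $\mu=e_1\cdots e_n$ ending at $\pi$ and prolong it to length $2n$. By \eqref{eq:halves} the result is $\mu\mu$, so $\mu$ is a cycle. If $\nu$ is any path of length $n$ ending at $\pi$, then $\mu\nu$ is a path, so $\nu=\mu$ by \eqref{eq:halves}. An entrance $f$ at $r(e_j)$ would yield a different path of length $n$, by prolonging $e_1\cdots e_{j-1}f$. Hence $\mu$ has no entrances, and $\pi\in P_n$.
\end{proof}

\section{Necessity of acyclicity and topological freeness}\label{sec:necessity}

We begin with the implication (1)$\Rightarrow$(2) of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:acyclic}
The uniqueness property of $(X,J)$ implies $J$-acyclicity of $X$.
\end{prop}

\begin{proof}
Let $I\subseteq J$ be non-zero and positively invariant, put $Y=IX$ and $Y^0=I$, and suppose that $\Psi:I\to Y^n$ is an isomorphism, $n\geq1$. The algebra $D=IBI$ is the closed span of the spaces $Y^iY^{*j}$. Represent it faithfully and non-degenerately on a Hilbert space $H$. From \eqref{eq:compact} and $Y=YI$ we get $I\subseteq Y^kY^{*k}$ for all $k$, so $Y^kH=IH=H$.

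Under the identification $Y\otimes_IH=YH=H$, the map $S\mapsto1\otimes S$ is a unital $*$-endomorphism $\sigma$ of the commutant $I'$, and
\[
\sigma^k(S)y=yS\qquad\text{for } S\in I',\ y\in Y^k.
\]
The formula $u(a\xi)=\Psi(a)\xi$ defines a unitary $u\in I'$ with $uI=Y^n$. Taking $k=n$ and $y\in uI$ above gives $\sigma^n(S)=uSu^*$. Thus $\sigma^n$ fixes $u$. Hence it fixes each $\sigma^k(u)$, which means that $u$ commutes with each $\sigma^k(u)$. Therefore $\sigma$ fixes the unitary
\[
w=u\,\sigma(u)\cdots\sigma^{n-1}(u).
\]
So $w$ commutes with $Y$ as well as with $I$, and hence with $D$.

Fix a non-zero positive $a\in I$. We have
\[
\sigma^k(u)I\subseteq\sigma^k(u)Y^kY^{*k}=Y^kuY^{*k}=Y^{k+n}Y^{*k}.
\]
So $wa=\prod_{k=0}^{n-1}\big(\sigma^k(u)a^{1/n}\big)$ is a non-zero element of $D$ with $\gamma_z(wa)=z^{n^2}wa$ for $z\in\T$. Consequently $g=wa+(wa)^*=(w+w^*)a$ is non-zero, and $\gamma_z(g)=-g$ for a suitable $z$. Then $\gamma_z$ exchanges the positive and negative parts $g_\pm=(w+w^*)_\pm\, a\in D$, so both are non-zero. Since $w$ commutes with $D$,
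\[
g_+Bg_-=g_+IBIg_-=g_+Dg_-=0.
\]

Thus $K=Bg_+B$ is a non-zero ideal with $K\gamma_z(K)=0$. It contains no non-zero $\gamma$-fixed element, so the quotient map $B\to B/K$ is injective on $A+XX^*$. The representation of $X$ in $B/K$ is therefore injective, and its ideal of covariance is $A\cap XX^*=J$. So the uniqueness property fails.
\end{proof}

For the implication (2)$\Rightarrow$(3) we need to trivialise a correspondence locally.

\begin{lem}\label{lem:local}
Let $Z$ be a $C^*$-correspondence over a liminal $C^*$-algebra $I$. Suppose that for each $\rho\in\SI$ the representation of $I$ on $Z\otimes_\rho H_\rho$ is equivalent to $\rho$. Then each non-zero ideal $L_0$ of $I$ contains a non-zero ideal $L$ with $LZ\cong L$.
\end{lem}

\begin{proof}
Identify $Z\otimes_\rho H_\rho$ with $H_\rho$, and for $y\in Z$ write $\rho(y)$ for the operator $\xi\mapsto y\otimes\xi$ on $H_\rho$. Then $y\mapsto\rho(y)$ is an $I$-bimodule map with $\rho(y)^*\rho(y')=\rho(\langle y,y'\rangle)$. In particular, these maps separate the points of $Z$.

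By (F4) there is a non-zero positive $h\in L_0$ such that every $\rho(h)$ has rank at most one. If $\xi\neq0$ lies in the image of some $\rho(h)$, then $\rho(Z)\xi=Z\otimes\rho(I)\xi=H_\rho$. Hence $x:=hy_0h\neq0$ for some $y_0\in Z$. Put $t=\langle x,x\rangle^{1/2}\in L_0$ and $L=ItI$.

For every $\rho$, the operator $\rho(x)=\rho(h)\rho(y_0)\rho(h)$ is a scalar multiple of $\rho(h)$. So $\rho(x)=\lambda_\rho\rho(t)$ for some $\lambda_\rho\in\T$. Checking in each $\rho$, we obtain
\[
\langle x,ax\rangle=tat,\qquad x\langle x,y\rangle=t^2y\qquad (a\in I,\ y\in Z).
\]
By the first identity, $\sum_i a_itb_i\mapsto\sum_i a_ixb_i$ extends to a bimodule map of $L$ onto $IxI$ which preserves inner products. Its image lies in $LZ$ because $L=L^2$. By the second identity, $LZ=It^2IZ\subseteq IxI$.
\end{proof}

\begin{prop}\label{prop:free}
If $X(J)$ is liminal and $X$ is $J$-acyclic, then the graph dual to $X$ is topologically free on $\SJ$.
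\end{prop}

\begin{proof}
Suppose that the interior $U$ of some $P_n$ is non-empty. Each $\pi\in P_n$ is the range of exactly one edge; denote its source by $\theta(\pi)$. Then $\theta$ maps $P_n$ to itself and $\theta^n=\mathrm{id}$. By Lemma~\ref{lem:edges}(iii),
\begin{equation}\label{eq:theta}
\theta(\widehat L)=\widehat{X(L)}\qquad\text{for each ideal $L$ with }\widehat L\subseteq U.
\end{equation}
So $\theta$ restricts to an open map of $U$ into itself, which is a homeomorphism because $\theta^n=\mathrm{id}$.

Write $U=\SI$. Then $I\subseteq J$, and $I=X(I)\subseteq X(J)$ is liminal. For $\rho\in U$ there is exactly one edge from $\rho$ to $U$, and its range is $\theta^{-1}(\rho)$. Hence $IX\otimes_\rho H_\rho\cong H_{\theta^{-1}(\rho)}$ by Lemma~\ref{lem:edges}(iii). Iterating $n$ times, we see that Lemma~\ref{lem:local} applies to $Z=(IX)^{\otimes n}=IX^n$.

Take a maximal family of mutually orthogonal non-zero ideals $L_i\subseteq I$ with $L_iZ\cong L_i$. Their direct sum $L$ satisfies $LZ\cong L$, and $\widehat L$ is dense in $U$ by Lemma~\ref{lem:local}. So the open set $\bigcap_{k=0}^{n-1}\theta^k(\widehat L)$ is dense in $U$ and $\theta$-invariant. It is the spectrum of a non-zero ideal $F\subseteq L$, and $X(F)=F$ by \eqref{eq:theta}. The isomorphism $L\cong LZ$ restricts to $F\cong FZ=FX^n=(FX)^{\otimes n}$. Thus $X$ is not $J$-acyclic.
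\end{proof}

Theorem~\ref{thm:uniqueness} and Propositions~\ref{prop:acyclic} and~\ref{prop:free} together prove Theorem~\ref{thm:main}.

\begin{rem}\label{rem:baire}
Let $X(J)$ be liminal, and suppose that the interior $U$ of $\bigcup_nP_n$ is non-empty. We show that a single $P_n$ has non-empty interior. As above, $\theta$ is an open map of $U$ into itself, and $U\subseteq\widehat{X(J)}$. Every point of $U$ is periodic, so $\theta$ is bijective and $\tau=\theta^{-1}$ is continuous. By (F4), $U$ contains a non-empty open set $V$ which is locally compact and Hausdorff. By Baire's theorem, there are $n$ and a non-empty open set $W\subseteq V$ in which $W\cap P_n$ is dense. The open set $W'=\{\pi\in W:\tau^n(\pi)\in V\}$ contains $W\cap P_n$. The continuous map $\tau^n:W'\to V$ is the identity on this dense subset, and hence everywhere. So $\emptyset\neq W'\subseteq P_n$.
\end{rem}

\section{Applications}\label{sec:applications}

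We finish by deducing \cite[Theorem 7.3]{CKO}. Call a non-empty open set $V\subseteq\SJ$ \emph{admissible} if an infinite path ends at each of its points, and all paths ending in $V$ have their vertices in $\SJ$. In our notation, weak topological aperiodicity and strong topological freeness on $\SJ$ \cite[Definitions 3.9 and 3.3]{CKO} are conditions (a) and (b) below, respectively. In \cite{CKO}, condition (b) comes with the assumption that $X(J)$ is of Type I.

\begin{cor}
Either of the following implies the uniqueness property of $(X,J)$:
\begin{itemize}
\item[(a)] for each admissible $V$ and each $n\geq1$, some path $e_1\cdots e_n$ ending in $V$ has $s(e_k)\neq r(e_1)$ for all $k$;
\item[(b)] for each admissible $V$, there are arbitrarily long paths $e_1\cdots e_l$ ending in $V$ with $e_k\neq e_l$ for all $k<l$.
\end{itemize}
\end{cor}

\begin{proof}
If uniqueness fails, then by Theorem~\ref{thm:uniqueness} some $P_n$ has non-empty interior $V$. Every path ending in $V$ runs around a cycle of length $n$ in $\SJ$. So $V$ is admissible and violates both (a) and (b).
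\end{proof}

For $J=\{0\}$ all the sets $P_n$ are empty. Theorem~\ref{thm:uniqueness} therefore also gives the uniqueness theorem for Toeplitz algebras \cite[Theorem 9.1]{CKO}.

\begin{thebibliography}{99}

\bibitem{AS} R. J. Archbold and J. S. Spielberg, \emph{Topologically free actions and ideals in discrete $C^*$-dynamical systems}, Proc. Edinburgh Math. Soc. \textbf{37} (1994), 119--124.

\bibitem{CKO} T. M. Carlsen, B. K. Kwa\'sniewski and E. Ortega, \emph{Topological freeness for $C^*$-correspondences}, J. Math. Anal. Appl. \textbf{473} (2019), 749--785; arXiv:1801.03142.

\bibitem{COP} T. M. Carlsen, E. Ortega and E. Pardo, \emph{Simple Cuntz--Pimsner rings}, J. Algebra \textbf{371} (2012), 367--390.

\bibitem{CK} J. Cuntz and W. Krieger, \emph{A class of $C^*$-algebras and topological Markov chains}, Invent. Math. \textbf{56} (1980), 251--268.

\bibitem{Dix} J. Dixmier, \emph{$C^*$-algebras}, North-Holland, Amsterdam, 1977.

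\bibitem{ET} M. Ery\"uzl\"u Paulovicks and M. Tomforde, \emph{A Cuntz--Krieger uniqueness theorem for Cuntz--Pimsner algebras}, arXiv:2212.00248.

\bibitem{Kak} E. T. A. Kakariadis, \emph{A note on the gauge invariant uniqueness theorem for $C^*$-correspondences}, Israel J. Math. \textbf{215} (2016), 513--521; arXiv:1404.2569.

\bibitem{KPQ} S. Kaliszewski, N. Patani and J. Quigg, \emph{Characterizing graph $C^*$-correspondences}, arXiv:0906.3311.

\bibitem{Ka1} T. Katsura, \emph{A class of $C^*$-algebras generalizing both graph algebras and homeomorphism $C^*$-algebras I, fundamental results}, Trans. Amer. Math. Soc. \textbf{356} (2004), 4287--4322.

\bibitem{Ka2} T. Katsura, \emph{Ideal structure of $C^*$-algebras associated with $C^*$-correspondences}, Pacific J. Math. \textbf{230} (2007), 107--145.

\bibitem{Kw} B. K. Kwa\'sniewski, \emph{Topological freeness for Hilbert bimodules}, Israel J. Math. \textbf{199} (2014), 641--650.

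\bibitem{KM} B. K. Kwa\'sniewski and R. Meyer, \emph{Aperiodicity, topological freeness and pure outerness: from group actions to Fell bundles}, Studia Math. \textbf{241} (2018), 257--303.

\bibitem{MS1} P. S. Muhly and B. Solel, \emph{Tensor algebras over $C^*$-correspondences: representations, dilations, and $C^*$-envelopes}, J. Funct. Anal. \textbf{158} (1998), 389--457.

\bibitem{MS2} P. S. Muhly and B. Solel, \emph{Hardy algebras, $W^*$-correspondences and interpolation theory}, Math. Ann. \textbf{330} (2004), 353--415.

\bibitem{MuSu} M. Mukohara and Y. Suzuki, \emph{Stabilization theorem and symmetric structure of Cuntz--Pimsner algebras}, arXiv:2605.21128.

\bibitem{OP} D. Olesen and G. K. Pedersen, \emph{Applications of the Connes spectrum to $C^*$-dynamical systems, III}, J. Funct. Anal. \textbf{45} (1982), 357--390.

\bibitem{PR} J. Phillips and I. Raeburn, \emph{Automorphisms of $C^*$-algebras and second \v{C}ech cohomology}, Indiana Univ. Math. J. \textbf{29} (1980), 799--822.

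\bibitem{Pim} M. V. Pimsner, \emph{A class of $C^*$-algebras generalizing both Cuntz--Krieger algebras and crossed products by $\mathbb Z$}, Fields Inst. Commun. \textbf{12} (1997), 189--212.

\bibitem{RW} I. Raeburn and D. P. Williams, \emph{Morita equivalence and continuous-trace $C^*$-algebras}, Amer. Math. Soc., Providence, RI, 1998.

\end{thebibliography}

\end{document}
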